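\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{question-non}{Question}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal O}
\newcommand{\ze}{\zeta}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
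\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cone}{cone}
\numberwithin{equation}{section}

\begin{document}
\title{Free Actions and Rigid Manifolds of Kodaira Dimension 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rigid actions of finite groups on the product of a complex torus and a curve of genus at least two, without assuming faithfulness on the factors. First, we prove that such an action can be free if and only if the product has dimension at least four. This settles the existence of Beauville manifolds of Kodaira dimension 1. In dimension three, we obtain a rigid free quotient from a family of abelian surfaces over a Shimura curve. Then, we construct rigid resolutions for all rigid diagonal actions with isolated fixed points and compute their Kodaira dimension. Finally, for actions which are faithful on each factor, we classify the quotients for all group orders. This solves a problem of Bauer, Gleissner and Kotonski.
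\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, a compact complex manifold $X$ is called \emph{rigid} if $H^1(X,\Theta_X)=0$, and an action of a finite group $G$ on a manifold $Y$ is called rigid if $H^1(Y,\Theta_Y)^G=0$. Bauer and Catanese \cite{BC18} proved that no rigid surface has Kodaira dimension $0$ or $1$. In each dimension $n\geq 3$, they exhibited rigid manifolds of every Kodaira dimension $\kappa\neq 1$. Examples with $\kappa=1$ were then found by Bauer and Gleissner \cite{BG20}, as resolutions of singular quotients of a product
\begin{equation}\label{product}
Y=E_1\times\ldots\times E_{n-1}\times C
\end{equation}
of elliptic curves $E_j$ and a curve $C$ of genus at least two.

Bauer, Gleissner and Kotonski \cite{BGK} analyzed the rigid diagonal actions on \eqref{product} which are \emph{faithful on each factor}. By their main theorem, the group is then of the form $A\rtimes\ZZ_d$ with $A$ abelian and $d\in\{3,4,6\}$, and the action is never free. Moreover, the quotient has a rigid resolution, which has Kodaira dimension one provided that $n\geq d$.

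A rigid quotient of a product of curves of positive genus by a free action is called a \emph{Beauville manifold}. Such manifolds exist for $2\leq\kappa\leq n$, and for $\kappa=0$ exactly if $n\geq 4$, see \cite[Theorems 3.4 and 3.5]{BC18} and \cite{DG23}. Those of general type were recently studied in \cite{FGR} and \cite{Ruh}. The remaining case is recorded as open in \cite[Remark 2.3]{FGR}:

\begin{question-non}
Is there a Beauville manifold of Kodaira dimension $1$?
\end{question-non}

We show that the answer is positive, so that the absence of free actions in \cite{BGK} is caused by the faithfulness assumption. Our lower bound for the dimension holds for arbitrary tori and arbitrary actions.

\begin{main}\label{A}
Let $n\geq 2$.
\begin{enumerate}
\item A free rigid action of a finite group on the product of an $(n-1)$-dimensional complex torus and a curve of genus at least two exists if and only if $n\geq 4$. For each $n\geq 4$, the quotients of products \eqref{product} by free rigid diagonal actions realize infinitely many fundamental groups.
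\item For $n=4$, these quotients are exactly the manifolds of Proposition~\ref{construction}. A triple $[m_1,m_2,m_3]\neq[3,3,3]$ is the branching signature of $C\to C/G$ for one of them if and only if $\gcd(m_i,m_j)$ is divisible by $3$ or by $4$ for all $i\neq j$.
\item For each $n\geq4$, the unique smallest group with a free rigid diagonal action on a product \eqref{product} is $\mathfrak A_4\times\ZZ_3$. For $n=4$, it yields exactly four isomorphism classes of manifolds.
\end{enumerate}
\end{main}

Hence, for $0\leq\kappa\leq n$, a Beauville $n$-fold of Kodaira dimension $\kappa$ exists if and only if $\kappa\geq2$ or $n\geq4$. Singularities can be avoided in dimension three as well, if the product is replaced by a non-constant family.

\begin{main}\label{B}
There is a rigid projective threefold of Kodaira dimension one with universal cover $\HH\times\CC^2$. It is a free quotient of a smooth family of abelian surfaces over a compact Shimura curve.
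\end{main}

In particular, every dimension $n\geq3$ contains rigid projective manifolds of Kodaira dimension one which are aspherical and have no rational curves. The resolutions in \cite{BG20} and \cite{BGK} have neither property.

Next, we remove the faithfulness assumption from the results on singular quotients. A \emph{resolution} is always required to be an isomorphism over the smooth locus. We write $\frac1\ell(1^a,(-1)^b)$ for the cyclic quotient singularity with $a$ weights $1$ and $b$ weights $-1$.

\begin{main}\label{C}
Let $n\geq3$, and let $X$ be the quotient of a product \eqref{product} by a rigid diagonal action with at most isolated fixed points. Let $m_1,m_2,m_3$ be the branching indices of $C\to C/G$ at the branch points $p_1,p_2,p_3$. Then:
\begin{enumerate}
\item The singularities of $X$ are of type $\frac1\ell(1^a,(-1)^b)$ with $\ell\in\{2,3,4,6\}$.
\item $X$ has a rigid resolution $\hat X$.
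\item Let $\epsilon_i$ be the maximum of $0$ and the numbers $\ell-n$, taken over all singularities $\frac1\ell(1,\ldots,1)$ above $p_i$. Then $\kappa(\hat X)$ is $1$, $0$ or $-\infty$ according as
\[
\delta:=1-\sum_{i=1}^3\frac{1+\epsilon_i}{m_i}
\]
is positive, zero or negative. In particular, $\kappa(\hat X)=1$ if $n\geq6$.
\end{enumerate}
Without the assumption on the fixed points, \textup{(2)} fails in every dimension $n\geq3$.
\end{main}

Lastly, we return to actions which are faithful on each factor. In \cite{BGK}, the quotients are divided into two kinds. Those of the first kind are shown to be finite covers of a variety $X_{min}=(E^{n-1}\times C')/\ZZ_6$, where $C'$ has genus two. Those of the second kind are described for the smallest group belonging to each $d$. For $d=3,4$, this leaves two complex conjugate varieties, and \cite[Open Problem 6.7]{BGK} asks whether they are biholomorphic.

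Let $d\in\{3,4,6\}$, and let $\fa\subset\ZZ[\ze_d]$ be a non-zero ideal such that the positive generator $m$ of $\fa\cap\ZZ$ satisfies $\frac2d+\frac1m<1$. To each such pair, we attach a quotient $X_n(d,\fa)$ with group $(\ZZ[\ze_d]/\fa)\rtimes\ZZ_d$.

\begin{main}\label{D}
Let $n\geq3$. Every quotient of a product \eqref{product} by a rigid diagonal action which is faithful on each factor is isomorphic to exactly one of the varieties
\[
X_{min}\qquad\text{and}\qquad X_n(d,\fa).
\]
The complex conjugate of $X_n(d,\fa)$ is $X_n(d,\overline\fa)$. The Kodaira dimension of a resolution is determined by the sign of
\[
\delta(X_{min})=\frac{\min(n,6)-5}{3}\qquad\text{and}\qquad
\delta(X_n(d,\fa))=\frac{\min(n,d)-2}{d}-\frac1m,
\]
respectively. The varieties with $\delta>0$ are pairwise non-birational.
\end{main}

Thus the quotients of the first kind are all isomorphic to $X_{min}$, and the conjugate varieties in the open problem are not biholomorphic. The condition $n\geq d$ can be dropped apart from exactly $17$ exceptions (Remark~\ref{exceptions}). We do not classify the non-diagonal free actions, nor do we give a criterion for rigid resolutions in the presence of non-isolated fixed points.

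Section~\ref{se2} contains the rigidity criterion used throughout. Theorems~\ref{A} and~\ref{B} are proved in Sections~\ref{se3} and~\ref{se4}. Section~\ref{se5} deals with isolated fixed points, and Section~\ref{se6} with the classification. The statements about rigid resolutions are proved in Section~\ref{se7}, by extending the toric construction of \cite{BG20} and \cite{BGK}.

\section{Rigid Actions on the Product of a Torus and a Curve}\label{se2}

We write $\ze_m=\exp(2\pi\sqrt{-1}/m)$ and $\mu_m=\langle\ze_m\rangle$. Let $T=V/\Lambda$ be a complex torus of dimension $n-1\geq 1$, let $C$ be a curve of genus at least two, and let $G$ be a finite subgroup of $\Aut(Y)$, where $Y=T\times C$. Every holomorphic map $T\to C$ is constant, so each $g\in G$ has the form
\[
g(t,c)=(\varphi(g)t+f_g(c),\,g c)
\]
for an action of $G$ on $C$ and a representation $\varphi\colon G\to\GL(V)$. We call $\varphi$ the \emph{linear part}. For diagonal actions, the following criterion is \cite[Corollary 2.4]{BGK}.

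\begin{proposition}\label{criterion}
The action of $G$ on $Y$ is rigid if and only if
\begin{enumerate}
\item[(R1)] $C/G\simeq\PP^1$ and $C\to C/G$ has three branch points,
\item[(R2)] $\Hom_G(\overline V,V)=0$, and
\item[(R3)] $(V\otimes H^1(C,\Oh_C))^G=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The sequence $0\to V\otimes\Oh_Y\to\Theta_Y\to pr_C^*\Theta_C\to0$ is equivariant, and it splits as a sequence of sheaves. Moreover, the $G$-module $H^1(Y,\Oh_Y)$ is an extension of $H^1(T,\Oh_T)=\overline V^\vee$ by $H^1(C,\Oh_C)$. Since $G$ is finite and $H^0(C,\Theta_C)=0$, we get an isomorphism of $G$-modules
\[
H^1(Y,\Theta_Y)\simeq H^1(C,\Theta_C)\oplus\Hom(\overline V,V)\oplus\big(V\otimes H^1(C,\Oh_C)\big).
\]
It is classical that $H^1(C,\Theta_C)^G=0$ is equivalent to (R1).
\end{proof}

Assume (R1), and let $K$ be the kernel of the action on $C$. For any numbering $p_1,p_2,p_3$ of the branch points, the monodromy provides a \emph{generating triple}: generators $g_1,g_2,g_3$ of $G/K$ with $g_1g_2g_3=1$. The element $g_i$ has order $m_i$, generates the stabilizer of a point $c_i$ over $p_i$, and acts on the tangent line at $c_i$ by $\ze_{m_i}$. The \emph{type} $[m_1,m_2,m_3]$ satisfies $\sum 1/m_i<1$. Conversely, by Riemann's existence theorem, every generating triple of such a type determines a curve of genus at least two with an action.

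We denote by $H_i\supset K$ the stabilizer of $c_i$ in $G$. Any two of the $H_i$ generate $G$. The action on $Y$ is free if and only if each $H_i$ acts freely on $T\times\{c_i\}$.

The next lemma is a form of the Chevalley--Weil formula. It allows any number of branch points.

\begin{lemma}\label{CW}
Let a finite group $G$ act faithfully on $C$ with quotient $\pi\colon C\to\PP^1$, and let $p_i,c_i,g_i,m_i$ be as above. Let $L$ be a $G$-linearized line bundle such that $g_i$ acts on the fibre at $c_i$ by $\exp(2\pi\sqrt{-1}a_i)$, where $0\leq a_i<1$. Then
\[
H^q(C,L)^G\simeq H^q(\PP^1,\Oh(e)),\qquad e=\frac{\deg L}{|G|}-\sum a_i.
\]
\end{lemma}

\begin{proof}
A local generator of the line bundle $(\pi_*L)^G$ at $p_i$ vanishes, as a section of $L$, to order $m_ia_i$ at each of the $|G|/m_i$ points over $p_i$. Away from these points, $\pi^*(\pi_*L)^G\to L$ is an isomorphism. Now compare degrees.
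\end{proof}

\begin{rem}\label{diagonal}
An action on \eqref{product} is \emph{diagonal} if $G\leq\prod\Aut(E_j)\times\Aut(C)$. In this case $\varphi=\chi_1\oplus\ldots\oplus\chi_{n-1}$, where $\chi_j$ is the linear part on $E_j$.
\begin{enumerate}
\item Condition (R2) says that $\chi_j\chi_k\neq1$ for all $j,k$, including $j=k$. It forces $\chi_j$ to have order $d_j\in\{3,4,6\}$, and $E_j\simeq\CC/\ZZ[\ze_{d_j}]$.
\item Suppose that all $\chi_j$ are trivial on $K$, and write $\chi_j(g_i)=\exp(2\pi\sqrt{-1}a_{ij})$ with $0\leq a_{ij}<1$. By Lemma~\ref{CW}, condition (R3) says that $a_{1j}+a_{2j}+a_{3j}\leq1$ for all $j$. As the sum is an integer, this holds whenever one summand is zero.
\end{enumerate}
\end{rem}

\section{Free Rigid Actions}\label{se3}

In this section, we prove Theorem~\ref{A}. We begin with the lower bound. The last step of its proof is a special case of Scott's inequality \cite{Sco77}.

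\begin{proposition}\label{lower}
If $n\leq3$, then no rigid action on $T\times C$ is free.
\end{proposition}

\begin{proof}
Suppose that the action is rigid and free. By (R2), we have $V^G=0$. An automorphism of $T$ has a fixed point unless $1$ is an eigenvalue of its linear part. Hence $\det(1-\varphi(h))=0$ for all $h\in H_i$. For $n=2$, this makes $\varphi$ trivial, a contradiction.

Let $n=3$. Averaging the identity $1-\tr\varphi(h)+\det\varphi(h)=0$ over $H_i$ gives
\[
\dim V^{H_i}=1+\dim(\textstyle\bigwedge^2V)^{H_i}\geq1.
\]
Choose $0\neq v_i\in V^{H_i}$. Since $V^G=0$, the vectors $v_1,v_2$ form a basis of $V$. Lift the $g_i$ to elements $h_i\in H_i$ with $h_1h_2h_3=1$. Then $h_1h_2v_3=v_3$, so
\[
w:=h_2v_3-v_3=h_1^{-1}v_3-v_3.
\]
With respect to an invariant Hermitian product, the first expression is orthogonal to $v_2$ and the second to $v_1$. Hence $w=0$, and $v_3$ is fixed by $h_1$, $h_2$ and $K$. This contradicts $V^G=0$.
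\end{proof}

To construct free actions, we let each $g_i$ translate on an elliptic curve of its own. The same principle underlies the examples of Kodaira dimension $0$ in \cite[Theorem 3.4]{BC18} and \cite{BG21}.

Let $\lambda_1,\lambda_2,\lambda_3$ be roots of unity of orders $d_j\in\{3,4,6\}$, and let $t_j$ be a torsion point of $E_j:=\CC/\ZZ[\lambda_j]$. We view the $E_j$ as subgroups of $T:=E_1\times E_2\times E_3$. Define diagonal automorphisms $h_1,h_2,h_3$ of $T$ by their action on $E_j$, with indices modulo $3$:
\begin{equation}\label{formulas}
h_j(z)=z+t_j,\qquad h_{j+1}(z)=\lambda_jz,\qquad h_{j+2}(z)=\lambda_j^{-1}(z-t_j).
\end{equation}
On $E_j$ we have $h_jh_{j+1}h_{j+2}=1$. Hence $h_1h_2h_3=1$ on $T$.

\begin{definition}\label{datum}
An \emph{admissible datum} consists of $\lambda_j,t_j$ as above, a finite subgroup $K\leq T$ stable under the linear parts of the $h_j$, and positive integers $[m_1,m_2,m_3]\neq[3,3,3]$, such that for all $j$:
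\begin{enumerate}
\item $d_i\mid m_j$ for $i\neq j$, and $m_jt_j\in K$;
\item $kt_j\notin K+\sum_{i\neq j,\ d_i\nmid k}E_i$ for $0<k<m_j$.
\end{enumerate}
\end{definition}

For $K=0$, the conditions on $t_j$ just say that it has order $m_j$.

\begin{proposition}\label{construction}
Given an admissible datum, let $G=\langle h_1,h_2,h_3,K\rangle\leq\Aut(T)$. The classes $g_j$ of the $h_j$ form a generating triple of $G/K$ of type $[m_1,m_2,m_3]$, which defines a curve $C$ of genus at least two.
\begin{enumerate}
\item For each $n\geq4$, the diagonal action of $G$ on $E_1\times E_2\times E_3^{n-3}\times C$ is free and rigid.
\item For $n=4$, every quotient of a product \eqref{product} by a free rigid diagonal action arises in this way, with the same branching signature.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $G$ is finite, because it lies in $\prod (E_j[N]\rtimes\mu_{d_j})$ for some $N$. For $i\neq j$, the map $h_j$ is a rotation of order $d_i$ about a point of $E_i$. Therefore
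\[
\{h_j^k(z)-z\mid z\in T\}=kt_j+\sum_{i\neq j,\ d_i\nmid k}E_i.
\]
So the two conditions of Definition~\ref{datum} say precisely that $h_j$ generates a group of order $m_j$ acting freely on $T/K$. All $m_j$ are at least $3$ and one of them is larger, whence $\sum1/m_j<1$.

(1) We have just seen that $H_j=\langle h_j\rangle K$ acts freely on $T$. Thus the action is free. Condition (R1) holds by construction. We have $\chi_j^2\neq1$, and $(\chi_i\chi_j)(h_i)=\lambda_j^{\pm1}\neq1$ for $i\neq j$, which gives (R2). Condition (R3) follows from $\chi_j(g_j)=1$ and Remark~\ref{diagonal}(2).

(2) Consider a free rigid diagonal action of a group $G$ on $T\times C$, where $T=E_1\times E_2\times E_3$. The kernel of the action on $T$ acts freely on $C$. Dividing $C$ and $G$ by it changes neither the quotient nor the signature, so we may assume $G\leq\Aut(T)$.

By freeness, $H_i$ is the union of the three subgroups $H_i\cap\ker\chi_j$. They have the identity in common, so one of them has index at most two. For this $j$, the character $\chi_j^2$ is trivial on $H_i$. On the other hand, $\chi_j^2\neq1$ is trivial on at most one of the $H_i$. After renumbering the factors, $\chi_j^2$ is thus trivial on $H_i$ if and only if $i=j$.

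Suppose that $\chi_i$ is non-trivial on $H_i$. Then the other two subgroups cover the coset $\{h\in H_i\mid\chi_i(h)=-1\}$, which has $|H_i|/2$ elements. Each of them has index at least three, and at most half of its elements lie in this coset. Together they cover at most $|H_i|/3$ elements, a contradiction.

Hence $H_i\subset\ker\chi_i$ for all $i$. In particular, $K$ consists of translations. Lift the $g_i$ to $h_i\in H_i$ with $h_1h_2h_3=1$. On $E_j$, the element $h_j$ is a translation and $\lambda_j:=\chi_j(h_{j+1})$ has order $d_j$. Taking a fixed point of $h_{j+1}$ as the origin of $E_j$, we obtain \eqref{formulas}. The datum is admissible by the first paragraph of the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}, parts (1) and (2)]
The condition in (2) is equivalent to the existence of $d_i\in\{3,4,6\}$ with $d_i\mid m_j$ for $i\neq j$. It is necessary by Proposition~\ref{construction}(2). It is sufficient, since we can take $K=0$ and $t_j=1/m_j$.

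For this choice and any $n\geq4$, the fundamental group of the quotient is an extension of the Fuchsian triangle group of type $[m_1,m_2,m_3]$ by a lattice. The lattice is the largest abelian normal subgroup, as the triangle group has no non-trivial one. So the fundamental group determines the triangle group, and hence its type up to order. Together with Proposition~\ref{lower}, this proves (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}, part (3)]
Let $E=\CC/\ZZ[\ze_3]$ and $\theta=1-\ze_3$. Consider the admissible data with $K=0$, type $[3,3,6]$ and
\begin{equation}\label{smallest}
\lambda_1,\lambda_2\in\{\ze_3,\ze_3^2\},\qquad\lambda_3=\ze_3,\qquad t_1=t_2=\tfrac1\theta,\qquad t_3=\tfrac1{2\theta}.
\end{equation}
The translation by $1/\theta$ commutes with multiplication by $\ze_3$. Hence the quotient of $G$ by $G\cap E_3[2]$ is abelian of exponent three. It has two generators, so $|G|\leq36$.

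Now consider any free rigid diagonal action on \eqref{product} with $|G|\leq36$. We show that $G\simeq\mathfrak A_4\times\ZZ_3$. The image of $G$ in $\Aut(E_k)$ is $A_k\rtimes\mu_{d_k}$ for a finite $\ZZ[\ze_{d_k}]$-submodule $A_k\subset E_k$.

Let $h\in H_i$ have prime power order $q>1$. A power of $h$ of prime order has no fixed point on some $E_k$. So $h$ acts on this $E_k$ as a translation of order $q$. The factorizations of $2$ and $3$ in $\ZZ[\ze_{d_k}]$ give the following:
\begin{itemize}
\item if $d_k=4$ and $4\mid q$, then $8$ divides $|A_k|$;
\item if $d_k\in\{3,6\}$ and $q=2^s$, then $4^s$ divides $|A_k|$;
\item if $d_k\in\{3,6\}$ and $9\mid q$, then $27$ divides $|A_k|$.
\end{itemize}

Suppose that $d_j=4$ for some $j$. As the $H_i$ generate $G$, one of them contains an element $h$ of $2$-power order with $\chi_j(h^2)=-1$. For the corresponding $k$, the bound $|G|\leq 36$ forces $d_k=4$ and $G=A_k\rtimes\mu_4$, of order $32$. Then $h^2$ lies in $2A_k\subset(1-\ze_4)A_k=[G,G]$, contradicting $\chi_j(h^2)=-1$.

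Thus all $d_j$ are $3$ or $6$. Some $H_i$ contains an element $h$ of $3$-power order with $\chi_1(h)\neq1$, and $\chi_k(h)=1$ for some $k$. So $(\chi_1^2,\chi_k^2)\colon G\to\mu_3^2$ is surjective, and $|G|\in\{9,18,27,36\}$. By the list above, no $H_i$ has an element of order $9$. As the type is not $[3,3,3]$, some $H_i$ contains an involution. By the list again, $|G|=36$ and $G$ surjects onto $E[2]\rtimes\mu_3\simeq\mathfrak A_4$. The kernel has order three and hence injects into $\mu_3^2$. A character of order three which is non-trivial on this kernel yields $G\simeq\mathfrak A_4\times\ZZ_3$.

Finally, let $n=4$ and $G=\mathfrak A_4\times\ZZ_3$. By minimality, $G$ acts faithfully on $T$, so the action is given by an admissible datum. All $d_j$ equal $3$. The normal subgroup $K$ lies in the Klein four-group $V_4=\bigcap\ker\chi_j$. It differs from $V_4$ because the type is not $[3,3,3]$, so $K=0$.

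The elements of order six lie in the proper subgroup $V_4\times\ZZ_3$. Hence exactly one $m_j$ is $6$, and the others are $3$. We number the branch points so that $m_3=6$ and $\chi_3(g_1)=\ze_3$. The order of $\ZZ[\ze_3]t_j$ divides $12$, so the annihilators of $t_1,t_2,t_3$ are $(\theta),(\theta),(2\theta)$. This determines each $t_j$ up to a unit of $\ZZ[\ze_3]$. We are therefore in one of the four cases \eqref{smallest}.

It remains to distinguish them. The Iitaka fibration $Y/G\to\PP^1$ has fibres of multiplicities $3,3,6$ over $p_1,p_2,p_3$. Its monodromy on the vector fields of a general fibre is $\chi_1\oplus\chi_2\oplus\chi_3$, and $\chi_j$ is the only summand with trivial local monodromy at $p_j$. So the manifold determines $p_3$, then $\chi_3$, then $p_1$ and $p_2$, and finally $\lambda_1$ and $\lambda_2$.
\end{proof}

\section{A Rigid Threefold over a Shimura Curve}\label{se4}

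The proof of Proposition~\ref{lower} relies on $C\to C/G$ having only three branch points. For a non-constant family, the period map can prevent a fourth branch point from moving. We use Shimura's families of abelian surfaces with quaternionic multiplication \cite{Shi59}. Jahnke and Radloff studied them as threefolds of Kodaira dimension one, see \cite{JR}. The translations introduced below play the role of Kodaira's logarithmic transformations.

Let $B$ be the quaternion division algebra over $\QQ$ of discriminant $10$. Fix a maximal order $\cM\subset B$ and an isomorphism $B_\RR\simeq M_2(\RR)$. By Eichler's formulas \cite[Chapter IV]{Vig80}, the units of $\cM$ of norm one, taken modulo $\pm1$, form a cocompact Fuchsian group $\Gamma$ of signature $(0;3,3,3,3)$. A Fuchsian group without $2$-torsion lifts to $\SL_2(\RR)$ \cite{Cul86}. We may thus regard
\[
\Gamma=\langle\gamma_1,\ldots,\gamma_4\mid\gamma_i^3=\gamma_1\gamma_2\gamma_3\gamma_4=1\rangle
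\]
as a subgroup of $\cM^\times$, where $\gamma_i$ has derivative $\ze_3$ at its fixed point $\tau_i$ in the upper half plane $\HH$. Define a homomorphism $\psi\colon\Gamma\to\langle\gamma_1\rangle$ and a representation $\varphi$ of $\Gamma$ on $\cM$ by
\[
\psi(\gamma_1)=\psi(\gamma_2)=\gamma_1,\qquad\psi(\gamma_3)=\psi(\gamma_4)=\gamma_1^{-1},\qquad\varphi(\gamma)x=\gamma\,x\,\psi(\gamma)^{-1}.
\]
The map $\varphi_i:=\varphi(\gamma_i)$ has order three and eigenvalues $1,1,\ze_3,\ze_3^2$.

\begin{lemma}\label{affine}
There are $b_1,\ldots,b_4\in B$ such that $\gamma_i\cdot x=\varphi_ix+b_i$ defines an action of $\Gamma$ on $B_\RR/\cM$ in which no $\gamma_i$ has a fixed point.
\end{lemma}

\begin{proof}
Put $N_i=1+\varphi_i+\varphi_i^2$. On $\cM/3\cM\simeq\mathbb F_3^4$, we have $(\varphi_i-1)^3=0$ and $N_i=(\varphi_i-1)^2$. There is at most one Jordan block of size three, so $N_i$ has rank at most one modulo $3$. The fixed lattice of $\varphi_i$ is primitive of rank two. Hence it contains an element $y_i\notin N_i\cM$.

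Let $W_i=(\varphi_i-1)B$, and take any $b_i\in\frac13y_i+W_i$. Then $N_ib_i=y_i$, so the cube of $x\mapsto\varphi_ix+b_i$ is the identity on $B_\RR/\cM$. A fixed point would give $(\varphi_i-1)x+b_i\in\cM$. Applying $N_i$ would yield $y_i\in N_i\cM$, which is false.

The product of the four maps is the translation by $b_1+\varphi_1b_2+\varphi_1\varphi_2b_3+\varphi_1\varphi_2\varphi_3b_4$. By varying the $b_i$, we can change this vector by any element of
\[
W_1+\varphi_1W_2+\varphi_1\varphi_2W_3+\varphi_1\varphi_2\varphi_3W_4=W_1+W_2+W_3+W_4=:W.
\]
The group $\Gamma$ acts trivially on $B/W$. For $1\neq\gamma\in\ker\psi$, the space $W$ therefore contains $(\gamma-1)B$, which equals $B$ as $B$ is a division algebra. So we can make the product trivial.
\end{proof}

We identify $\HH\times B_\RR$ with $\HH\times\CC^2$ by $(\tau,x)\mapsto(\tau,z)$, where $z=(1,-\tau)\,x$ is a row vector. This makes $\mathcal A=\HH\times(B_\RR/\cM)$ a holomorphic family of complex tori. Let $j(\gamma,\tau)$ be the usual automorphy factor. Since $(1,-\gamma\tau)\gamma=j(\gamma,\tau)^{-1}(1,-\tau)$, a map $(\tau,x)\mapsto(\gamma\tau,\varphi(\gamma)x+b)$ takes the form
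\begin{equation}\label{holo}
(\tau,z)\longmapsto\big(\gamma\tau,\ j(\gamma,\tau)^{-1}z\,\psi(\gamma)^{-1}+(1,-\gamma\tau)\,b\big).
\end{equation}
So Lemma~\ref{affine} gives a holomorphic, properly discontinuous action of $\Gamma$ on $\mathcal A$. It is free, because the non-trivial stabilizers on $\HH$ are conjugate to the groups $\langle\gamma_i\rangle$. Thus $X:=\mathcal A/\Gamma$ is a compact complex threefold with universal cover $\HH\times\CC^2$.

\begin{proof}[Proof of Theorem~\ref{B}]
Choose $N$ with $Nb_i\in\cM$ for all $i$. Let $\Gamma'$ consist of the elements of $\ker\psi$ whose affine action on the finite set $\frac1N\cM/\cM$ is trivial. This subgroup is torsion free and normal of finite index in $\Gamma$, and it acts by $(\tau,x)\mapsto(\gamma\tau,\gamma x)$. Hence
\[
f\colon Y:=\mathcal A/\Gamma'\longrightarrow C:=\HH/\Gamma'
\]
is one of Shimura's families. In particular, $Y$ is projective (\cite{Shi59}, see also \cite{JR}). The same holds for its free quotient $X=Y/G$, where $G=\Gamma/\Gamma'$.

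Let $L$ be the $G$-linearized line bundle on $C$ defined by $j^{-1}$, so that $L^{\otimes2}=\Theta_C$. By \eqref{holo}, we have an exact sequence
\[
0\to f^*\cL\to\Theta_Y\to f^*\Theta_C\to0,\qquad\cL=(L\otimes\chi)\oplus(L\otimes\overline\chi),
\]
where $\chi$ is the character of $G$ with values $\ze_3,\ze_3,\ze_3^2,\ze_3^2$ on the $\gamma_i$. It follows that $\omega_Y\simeq f^*\omega_C^{\otimes2}$, and so $\kappa(X)=1$.

Disregard the $G$-action for a moment. A polarization gives $R^1f_*\Oh_Y\simeq\cL\simeq L^{\oplus2}$. The Kodaira--Spencer map
\[
\Theta_C\longrightarrow\cL\otimes R^1f_*\Oh_Y\simeq\Theta_C^{\oplus4}
\]
is non-zero, since the complex structure on $B_\RR$ varies with $\tau$. It is given by four constants and is therefore a split injection. Consequently $f_*\Theta_Y=\cL$, and there is an exact sequence
\[
0\to\Theta_C^{\oplus3}\to R^1f_*\Theta_Y\to\Theta_C\otimes L^{\oplus2}.
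\]
All line bundles occurring here have negative degree, so $H^0(C,R^1f_*\Theta_Y)=0$. By Leray's spectral sequence, the natural equivariant map $H^1(C,\cL)\to H^1(Y,\Theta_Y)$ is an isomorphism.

Hurwitz's formula gives $\deg L/|G|=-\frac13$. On the fibre of $L$ at $\tau_i$, the element $\gamma_i$ acts by a cube root of unity with square $\ze_3$, that is, by $\ze_3^2$. For each of the two summands of $\cL$, the numbers $a_i$ of Lemma~\ref{CW} are therefore $0,0,\frac13,\frac13$ in some order. We conclude that
\[
H^1(X,\Theta_X)=H^1(C,\cL)^G\simeq H^1(\PP^1,\Oh(-1))^{\oplus2}=0.\qedhere
\]
\end{proof}

\section{The case of isolated fixed points}\label{se5}

In this section, $n\geq3$ and $X=Y/G$ is the quotient of a product \eqref{product} by a rigid diagonal action.

\begin{proof}[Proof of Theorem~\ref{C}, parts (1) and (3)]
The stabilizer of a point acts diagonally on the tangent space. As the fixed points are isolated, each of the $n$ coordinate characters is faithful. So the stabilizer is cyclic of order $\ell$ dividing $4$ or $6$. The only units modulo $\ell$ are $\pm1$, which proves (1).

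Let $r$ be a positive multiple of $|G|$, and let $\pi\colon C\to\PP^1$ be the quotient map. The $r$-canonical forms on the smooth locus of $X$ correspond to the forms
\[
(dz_1\wedge\ldots\wedge dz_{n-1})^{\otimes r}\otimes\pi^*\eta
\]
on $Y$, where $\eta$ is a meromorphic $r$-canonical form on $\PP^1$ with holomorphic pullback. We determine when such a form extends to a resolution $\hat X$.

If $a,b\geq1$, then the singularity $\frac1\ell(1^a,(-1)^b)$ is canonical by the Reid--Tai criterion, because $ak+b(\ell-k)\geq\ell$ for $0<k<\ell$. It imposes no condition.

The singularity $\frac1\ell(1,\ldots,1)$ is resolved by the quotient of the blowup of $\CC^n$ at the origin. A form vanishing to order $\nu$ at the origin vanishes to order $\nu+r(n-1)$ along the exceptional divisor. The quotient map has ramification index $\ell$ along this divisor. So the form descends to a holomorphic one if and only if $\nu+r(n-1)\geq r(\ell-1)$, that is, $\nu\geq r(\ell-n)$.

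Altogether, $\eta$ must be holomorphic outside the $p_i$ and satisfy
\[
\ord_{c_i}\pi^*\eta=m_i(\ord_{p_i}\eta+r)-r\geq r\epsilon_i.
\]
Hence $h^0(\hat X,\omega_{\hat X}^{\otimes r})=h^0(\PP^1,\Oh(r\delta))$, and (3) follows. For $n\geq6$, all $\epsilon_i$ vanish and $\delta>0$.
\end{proof}

The proof also shows that $\hat X\to\PP^1$ is the Iitaka fibration if $\delta>0$.

\begin{rem}
In \cite{BGK}, only singularities with $\min(a,b)\leq1$ appear. In our setting, all $a,b\geq1$ occur. Take $G$ and $C$ from \eqref{smallest}, together with $b$ copies of $E_3$ and $a-1$ copies of $\CC/\ZZ[\ze_3]$ on which every $g_i$ acts as multiplication by $\ze_3$. This action is rigid by Remark~\ref{diagonal}. Its fixed points are isolated, and those of $g_2$ give singularities $\frac13(1^a,(-1)^b)$.
\end{rem}

The remaining assertions of Theorem~\ref{C} are contained in the next statement, which we prove in Section~\ref{se7}.

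\begin{theorem}\label{resolutions}
Let $n\geq3$.
\begin{enumerate}
\item If the fixed points are isolated, then $X$ has a rigid resolution.
\item There is a rigid diagonal action of $\ZZ_{12}$ on a product \eqref{product}, free in codimension one, whose quotient has no rigid resolution.
\end{enumerate}
\end{theorem}

\section{The case of actions faithful on each factor}\label{se6}

Let $n\geq3$, and assume that the rigid diagonal action is faithful on each factor. We use the following facts from \cite[Corollary 4.2, Proposition 4.7, Remark 4.9 and Corollary 4.10]{BGK}. All $E_j$ are isomorphic to $E=\CC/R$, where $R=\ZZ[\ze_d]$ and $d\in\{3,4,6\}$. All $\chi_j$ are equal to one surjective character $\chi\colon G\to\mu_d$, whose kernel we denote by $A$. After renumbering the branch points, one of the following holds:
\begin{enumerate}
\item[(I)] $d=6$, the type is $[6,6,3]$, and $\chi$ has the values $\ze_6,\ze_6,\ze_6^4$ on $g_1,g_2,g_3$;
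\item[(II)] the type is $[d,d,m]$, and $\chi$ has the values $\ze_d,\ze_d^{-1},1$ on $g_1,g_2,g_3$.
\end{enumerate}
In case (I), the curve $C'=C/A$ has genus two and does not depend on $G$. The variety $X_{min}$ is $(E^{n-1}\times C')/\mu_6$, where $\mu_6=G/A$ acts on $E^{n-1}$ by scalars. In case (II), we have $C/A\simeq\PP^1$.

\begin{proposition}\label{caseI}
In case \textup{(I)}, the quotient $X$ is isomorphic to $X_{min}$.
\end{proposition}

\begin{proof}
We first construct $G$-equivariant holomorphic maps $\phi_j\colon C\to E_j$. For the character $\overline\chi$, the numbers $a_i$ of Lemma~\ref{CW} are $\frac56,\frac56,\frac13$. So $(\overline\chi\otimes H^1(C,\Oh_C))^G\neq0$. By Serre duality, there is a holomorphic $1$-form $\eta\neq0$ on $C$ with $g^*\eta=\chi(g)\eta$ for all $g\in G$.

Let $\Delta=\langle\gamma_1,\gamma_2\rangle$ be the triangle group of all lifts of elements of $G$ to the universal cover $\HH$ of $C$. Here $\gamma_i$ lifts $g_i$ and fixes a point $\tau_i$. A primitive $F\colon\HH\to\CC$ of $\eta$ satisfies
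\begin{equation}\label{primitive}
F(\gamma_i\tau)-F(\tau_i)=\ze_6\big(F(\tau)-F(\tau_i)\big),\qquad i=1,2.
\end{equation}
We have $F(\tau_1)\neq F(\tau_2)$, since otherwise $(F-F(\tau_1))^6$ would be a non-constant holomorphic function on $\HH/\Delta$. So there are $\beta,\beta'\in\CC$ such that $\beta F+\beta'$, taken modulo $R$, sends $\tau_i$ to a fixed point of $g_i$ on $E_j$ for $i=1,2$. By \eqref{primitive}, the resulting map $\HH\to E_j$ is equivariant with respect to $\Delta\to G$. It descends to the desired map $\phi_j$.

The automorphism $(z,c)\mapsto(z_1-\phi_1(c),\ldots,z_{n-1}-\phi_{n-1}(c),c)$ transforms the given action into $g(z,c)=(\chi(g)z,gc)$. Dividing first by $A$, we see that the quotient is $X_{min}$.
\end{proof}

\begin{definition}
Let $\fa=(\alpha)\subset R$ be a non-zero ideal with $\fa\cap\ZZ=m\ZZ$, where $m>0$ and $\frac2d+\frac1m<1$. The group $G=(R/\fa)\rtimes\mu_d$ has the generating triple
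\[
g_1=(0,\ze_d),\qquad g_2=(g_3g_1)^{-1},\qquad g_3=(1,1)
\]
of type $[d,d,m]$, which defines a curve $C$. Let $(x,\lambda)\in G$ act on $E$ by $z\mapsto\lambda z+x/\alpha$. We put $X_n(d,\fa):=(E^{n-1}\times C)/G$.
\end{definition}

This action is faithful on each factor, and it is rigid by Remark~\ref{diagonal}.

\begin{proposition}\label{caseII}
In case \textup{(II)}, we have $X\simeq X_n(d,\fa)$, where $\fa$ is the annihilator of the $R$-submodule $A\subset E^{n-1}$.
\end{proposition}

\begin{proof}
Choose the origins so that $g_1$ is multiplication by $\ze_d$ on each $E_j$. As $G=\langle g_1,g_3\rangle$, the $R$-module $A$ is generated by $g_3$. So $G$ and its generating triple are those of the definition.

The action on each $E_j$ is faithful. Hence $g_3$ is the translation by $(u_1,\ldots,u_{n-1})/\alpha$, where all $u_j$ are units modulo $\fa$. By adding multiples of the first coordinate to the others, we achieve $u_j\equiv1$ for $j\geq2$. Since $n\geq3$, we can then add a multiple of the second coordinate to the first and achieve $u_1\equiv1$. These coordinate changes lie in $\GL_{n-1}(R)$ and commute with $g_1$.
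\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
By Propositions~\ref{caseI} and~\ref{caseII}, the list is complete. The conjugate of $X_n(d,\fa)$ is again a quotient as in (II). Identifying $\overline E$ with $E$ by $z\mapsto\overline z$ turns the annihilator of $A$ into $\overline\fa$. So the conjugate is $X_n(d,\overline\fa)$.

Next we compute $\delta$. In case (I), the elements $g_1$ and $g_2$ act at their fixed points as the scalar $\ze_6$, while $m_3=3\leq n$. So $\epsilon_1=\epsilon_2=\max(0,6-n)$ and $\epsilon_3=0$. In case (II), the element $g_1$ acts at its fixed points as the scalar $\ze_d$. A power of $g_2$ acting as a scalar has order at most two, and $\langle g_3\rangle$ acts freely. So $\epsilon_1=\max(0,d-n)$ and $\epsilon_2=\epsilon_3=0$. This gives the stated formulas.

It remains to distinguish the varieties. The fibration $X\to\PP^1$ is defined by the pluricanonical forms on the smooth locus. It is therefore respected by isomorphisms. If $\delta>0$, it is the Iitaka fibration of $\hat X$, and it is respected by birational maps as well. A birational map between abelian varieties is an isomorphism. So it suffices to recover the data from the restriction of the fibration to an arbitrary dense Zariski open subset of $\PP^1$.

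The general fibre is $T=E^{n-1}$, and the monodromy on $H_1(T,\ZZ)$ is given by $\chi$. This determines $d$ and the cover $C/A\to\PP^1$. The genus of $C/A$ separates (I) from (II).

In case (II), the base change of $X$ to $C/A$ is birational to the manifold $Y/A$, which has irregularity $n-1$. The map $Y/A\to T/A$ has connected fibres, so it is the Albanese map. Its restriction to a general fibre $T$ of $Y/A\to C/A$ is an isogeny with kernel $A$, once origins are chosen. Hence the pair $(T,A)$ is determined up to isomorphism. An isomorphism of complex tori is induced by a complex linear map, so it commutes with the scalars $R$. Therefore the annihilator $\fa$ of $A$ is determined too.
\end{proof}

\begin{rem}\label{exceptions}\
\begin{enumerate}
\item The groups in \cite[Open Problem 6.7]{BGK} correspond to the ideals of norm $7$ in $\ZZ[\ze_3]$ and of norm $5$ in $\ZZ[\ze_4]$. Both primes split, so $\fa\neq\overline\fa$. Each group thus yields exactly two isomorphism classes for every $n\geq3$. As $\delta>0$, the two varieties are not even birational.
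\item The cases with $\delta\leq0$ are listed below. Counting the ideals for each $m$ gives $9$ varieties in the first row and $8$ in the second.
\end{enumerate}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$\kappa(\hat X)$ & $(n,d,m)$ for $X_n(d,\fa)$ & $X_{min}$\\
\hline
$-\infty$ & $(3,4,3)$,\ \ $(4,6,2)$,\ \ $(3,6,m)$ with $2\leq m\leq5$ & $n=3,4$\\
\hline
$0$ & $(3,4,4)$,\ \ $(3,6,6)$,\ \ $(4,6,3)$,\ \ $(5,6,2)$ & $n=5$\\
\hline
\end{tabular}
\end{center}
\end{rem}

\section{Proof of Theorem~\ref{resolutions}}\label{se7}

Let $G$ act freely in codimension one on $Y$, and let $\rho\colon\hat X\to X=Y/G$ be a resolution with
\begin{equation}\label{conditions}
\rho_*\Theta_{\hat X}=\Theta_X\qquad\text{and}\qquad R^1\rho_*\Theta_{\hat X}=0.
\end{equation}
Then $H^1(\hat X,\Theta_{\hat X})\simeq H^1(Y,\Theta_Y)^G$ by \cite[Proposition 2.10]{BG20}. For part (1), it is thus enough to resolve each singularity $\frac1\ell(1^a,(-1)^b)$ with $a+b\geq3$ subject to \eqref{conditions}. For $\min(a,b)\leq1$, which covers the case $\ell=2$, this is done in \cite[Section 7]{BGK}. We extend the fan used there to the remaining cases. The cohomology is computed by a connectedness argument, as in Ilten's work \cite{Ilt11}.

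\begin{proposition}
Let $a,b\geq2$ and $\ell\geq3$. The affine singularity $U$ of type $\frac1\ell(1^a,(-1)^b)$ has a toric resolution $\rho\colon\hat U\to U$ satisfying \eqref{conditions}.
\end{proposition}

\begin{proof}
Denote the standard basis of $\ZZ^{a+b}$ by $e_1,\ldots,e_a,f_1,\ldots,f_b$, and put
\[
v_k:=\frac k\ell\sum e_i+\frac{\ell-k}\ell\sum f_j,\qquad0\leq k\leq\ell.
\]
Then $U$ is the toric variety of the positive orthant with respect to $N=\ZZ^{a+b}+\ZZ v_1$. The star subdivisions at $v_1,\ldots,v_{\ell-1}$, in this order, produce the maximal cones
\begin{align*}
&\cone(e_1,\ldots,\widehat{e_i},\ldots,e_a,\ f_1,\ldots,f_b,\ v_1),\\
&\cone(e_1,\ldots,\widehat{e_i},\ldots,e_a,\ f_1,\ldots,\widehat{f_j},\ldots,f_b,\ v_k,v_{k+1}),\qquad1\leq k\leq\ell-2,\\
&\cone(e_1,\ldots,e_a,\ f_1,\ldots,\widehat{f_j},\ldots,f_b,\ v_{\ell-1}).
\end{align*}
The lattice spanned by the generators of any of these cones contains two consecutive $v_k$. Hence it contains all of them, including $v_0=\sum f_j$ and $v_\ell=\sum e_i$, and so it equals $N$. We obtain a resolution $\rho\colon\hat U\to U$.

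Let $x_1,\ldots,x_{a+b}$ be the coordinates of $\CC^{a+b}$. The space $H^0(U,\Theta_U)$ is spanned by the fields $x^u\,x_s\partial/\partial x_s$, where $u\in N^\vee$ satisfies $u_s\geq-1$ and $u_t\geq0$ for $t\neq s$. The field $x_s\partial/\partial x_s$ comes from the torus action and is regular on $\hat U$. For $0<k<\ell$, all coordinates of $v_k$ lie strictly between $0$ and $1$. So the integer $\langle u,v_k\rangle$ is larger than $-1$, and $x^u$ has no pole along an exceptional divisor. This proves $\rho_*\Theta_{\hat U}=\Theta_U$.

We have $H^2(\hat U,\Oh_{\hat U})=0$, since $U$ has rational singularities. By the toric Euler sequence \cite[Theorem 8.1.6]{CLS11}, it remains to show $H^1(\hat U,\Oh(D_w))=0$ for the divisor $D_w$ of each ray generator $w$. For $u\in N^\vee$, let $S_u$ be the set of ray generators $v$ with
\[
\langle u,v\rangle<0\ \text{ if }v\neq w,\qquad\langle u,v\rangle<-1\ \text{ if }v=w.
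\]
Join two elements of $S_u$ by an edge if they lie in a common cone. By \cite[Theorem 9.1.3]{CLS11}, the part of degree $u$ of $H^1(\hat U,\Oh(D_w))$ vanishes if this graph is empty or connected.

As $a,b\geq2$, each $e_i$ and each $f_j$ shares a cone with every other ray generator. So we may assume that $S_u$ contains none of them. If $w$ is one of the $v_k$, then $u$ is non-negative on the orthant and $S_u$ is empty. Otherwise, $S_u$ consists of the $v_k$ with $0<k<\ell$ and $\langle u,v_k\rangle<0$. These indices form an interval, because $\langle u,v_k\rangle$ is an affine function of $k$. Consecutive $v_k$ share a cone, so the graph is again empty or connected.
\end{proof}

This completes the proof of part (1). Part (2) rests on the observation of Burns and Wahl \cite{BW74} that $(-2)$-curves contribute to first order deformations.

\begin{proof}[Proof of Theorem~\ref{resolutions}(2)]
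Let $G=\mu_3\times\mu_4$, and let $C$ be defined by the generating triple
\[
g_1=(\ze_3,\ze_4),\qquad g_2=(\ze_3^2,\ze_4),\qquad g_3=(1,-1)
\]
of type $[12,12,2]$. Let $\mu_3$ act by scalars on $T'=(\CC/\ZZ[\ze_3])^{n-2}$, and $\mu_4$ on $E=\CC/\ZZ[\ze_4]$. The action on $Y=T'\times E\times C$ is free in codimension one, and it is rigid by Remark~\ref{diagonal}. As $V^G=0$, the smooth locus of $X=Y/G$ carries no non-zero vector field. The image of $T'\times\{0\}\times\{c_3\}$ has a neighbourhood
\[
W\simeq T'\times S,
\]
where $S$ is the quotient of a ball in $\CC^2$ by $\pm1$.

Suppose that $\rho\colon\hat X\to X$ is a rigid resolution. Put $\hat W=\rho^{-1}(W)$ and $D=\rho^{-1}(T'\times\{0\})$. In the exact sequence
\[
H^0(\hat X\setminus D,\Theta)\to H^1_D(\hat X,\Theta)\to H^1(\hat X,\Theta),
\]
the outer terms vanish. So $H^1_D(\hat W,\Theta)=0$ by excision. In particular, every vector field on $\hat W\setminus D$ extends to $\hat W$.

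We first apply this to the constant vector fields of $T'$. Their extensions commute. They are complete, because their flows preserve the compact fibres of $\hat W\to S$. Hence the translation action of $T'$ lifts to $\hat W$. It follows that $\hat W\simeq T'\times\hat S$ for a resolution $\hat S\to S$.

Next, the linear vector fields of $\CC^2$ extend to $\hat S$. On the minimal resolution of $S$, they have no common zero. A vector field lifts to the blowup of a point only if it vanishes there, so $\hat S$ is the minimal resolution.

Let $D_0\subset\hat S$ be the $(-2)$-curve. The canonical bundle of $\hat S$ is trivial, so $\Theta_{\hat S}\simeq\Omega^1_{\hat S}$. The class of $D_0$ in $H^1_{D_0}(\hat S,\Omega^1_{\hat S})$ is non-zero, because $D_0^2\neq0$. Thus $H^1_{D_0}(\hat S,\Theta_{\hat S})\neq0$. Pulling back to $T'\times\hat S$ and restricting to $\{0\}\times\hat S$ exhibits this space as a direct summand of $H^1_D(\hat W,\Theta)=0$. This is a contradiction.
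\end{proof}

\begin{thebibliography}{CLS11}

\bibitem[BC18]{BC18} I. Bauer, F. Catanese, \emph{On rigid compact complex surfaces and manifolds}, Adv. Math. 333 (2018), 620--669.

\bibitem[BG20]{BG20} I. Bauer, C. Gleissner, \emph{Fermat's cubic, Klein's quartic and rigid complex manifolds of Kodaira dimension one}, Doc. Math. 25 (2020), 1241--1262.

\bibitem[BG21]{BG21} I. Bauer, C. Gleissner, \emph{Towards a classification of rigid product quotient varieties of Kodaira dimension 0}, arXiv:2101.06925.

\bibitem[BGK]{BGK} I. Bauer, C. Gleissner, J. Kotonski, \emph{On rigid manifolds of Kodaira dimension 1}, arXiv:2212.05859. Statements are numbered as in the arXiv version.

\bibitem[BW74]{BW74} D. Burns, J. Wahl, \emph{Local contributions to global deformations of surfaces}, Invent. Math. 26 (1974), 67--88.

\bibitem[CLS11]{CLS11} D. Cox, J. Little, H. Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

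\bibitem[Cul86]{Cul86} M. Culler, \emph{Lifting representations to covering groups}, Adv. Math. 59 (1986), 64--70.

\bibitem[DG23]{DG23} A. Demleitner, C. Gleissner, \emph{The classification of rigid hyperelliptic fourfolds}, Ann. Mat. Pura Appl. 202 (2023), 1425--1450.

\bibitem[FGR]{FGR} F. Fallucca, C. Gleissner, N. Ruhland, \emph{On rigid varieties isogenous to a product of curves}, arXiv:2504.11032.

\bibitem[Ilt11]{Ilt11} N. O. Ilten, \emph{Deformations of smooth toric surfaces}, Manuscripta Math. 134 (2011), 123--137.

\bibitem[JR]{JR} P. Jahnke, I. Radloff, \emph{Projective uniformization, extremal Chern classes and quaternionic Shimura curves}, arXiv:1404.2848.

\bibitem[Ruh]{Ruh} N. Ruhland, \emph{On the Beauville dimension of finite abelian groups}, arXiv:2611.24773.

\bibitem[Sco77]{Sco77} L. Scott, \emph{Matrices and cohomology}, Ann. of Math. 105 (1977), 473--492.

\bibitem[Shi59]{Shi59} G. Shimura, \emph{On the theory of automorphic functions}, Ann. of Math. 70 (1959), 101--144.

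\bibitem[Vig80]{Vig80} M.-F. Vign\'eras, \emph{Arithm\'etique des alg\`ebres de quaternions}, Lecture Notes in Math. 800, Springer, 1980.

\end{thebibliography}

\end{document}
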